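\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\rr}{\mathsf r}
\newcommand{\zz}{\mathsf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}

\begin{document}

\title[Uniqueness for the relative fractional perimeter]{On uniqueness for the relative fractional perimeter in high-dimensional half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isoperimetric problem for the fractional perimeter relative to a half-space of $\R^N$. For every $s\in(0,1/2)$ and all sufficiently large $N$, we prove that the minimizer of given volume is unique up to horizontal translations, and that it is the only critical set among bounded radially decreasing graphs. This answers, in high dimension, a question of Malchiodi, Novaga and Pagliardini. The same holds in nonlocal capillarity for every hydrophilic wall. We also show that the volume of the minimizer lies in a boundary layer much thinner than that of a half-ball.
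\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the subsets of a half-space with given volume, half-balls are the only ones of least relative perimeter. More generally, a drop resting on a plane in the absence of gravity is a spherical cap \cite{We}. These facts underlie the description of small isoperimetric regions in curved domains, see for instance \cite{F}.

For the fractional perimeter of \cite{CRS}, the whole space is equally well understood. Balls are the only minimizers at fixed volume \cite{AL,FS}, and the only smooth bounded sets with constant nonlocal mean curvature \cite{CFSW,CFMN}. Much less is known in the half-space $\R^N_+=\{x_N>0\}$. For $s\in(0,1/2)$, $\sigma\in(-1,1)$ and $E\subset\R^N_+$, set
\[
P_s(E,\R^N_+):=\int_E\int_{\R^N_+\setminus E}\frac{\di x\di y}{|x-y|^{N+2s}},\qquad
\C(E):=P_s(E,\R^N_+)+\sigma\int_E\int_{\R^N_-}\frac{\di x\di y}{|x-y|^{N+2s}},
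\]
where $\R^N_-=\{x_N<0\}$, and consider the problem
\begin{equation}\label{problem}
\inf\big\{\C(E):\ E\subset\R^N_+,\ P_s(E,\R^N_+)<\infty,\ |E|=m\big\},\qquad m>0.
\end{equation}
The functional $\C$ is the nonlocal capillarity energy of Maggi and Valdinoci \cite{MV}. It reduces to the relative fractional perimeter for $\sigma=0$, and the wall is called hydrophilic for $\sigma<0$.

In \cite{MV} the Euler--Lagrange equation, a nonlocal Young's law and density estimates were obtained, and planar minimizing cones were later classified in \cite{DMV2}. Mihaila \cite{Mi} proved the axial symmetry of critical sets that are regular up to the wall. For $\sigma=0$, Malchiodi, Novaga and Pagliardini \cite{MNP} showed that \eqref{problem} has an axially symmetric minimizer. They asked, in the last remark of Section 4 of the arXiv version, whether minimizers, or even critical points, are unique up to horizontal translations.

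The difficulty is that no explicit solution is available. Spherical caps are not minimizers, even for $\sigma=0$ \cite{DMV1,V}, and symmetry arguments leave the meridian curve undetermined. This curve solves a nonlinear integral equation, so ODE methods do not apply. For ground states of the fractional Laplacian a similar obstacle was overcome in \cite{FL,FLS} through an oscillation theorem, of which we know no analogue here.

In this paper we answer the question in high dimension. We write $x=(x',x_N)$ and identify sets which differ by a null set. We call $E$ \emph{monotone} if $0<|E|<\infty$, $P_s(E,\R^N_+)<\infty$ and
\[
E=\{x\in\R^N_+:\ |x'|<r(x_N)\}
\]
for a nonincreasing right-continuous \emph{profile} $r$. We set $R=r(0):=r(0^+)$. We call $E$ \emph{critical} if, for some $\mu\in\R$, the first variation of $\C-\mu|\cdot|$ at $E$ vanishes along all smooth deformations compactly supported in $\R^N_+$. When $\sigma=0$ and $\partial E\cap\R^N_+$ is smooth, this means that the relative fractional mean curvature is constant. No regularity and no contact angle are assumed at the wall.

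\begin{thm}\label{main}
Let $s\in(0,1/2)$ and $\sigma\in(-1,0]$. There exists $N_0=N_0(s,\sigma)$ such that, for all $N\ge N_0$ and $m>0$:
\begin{itemize}
\item[(i)] problem \eqref{problem} has exactly one minimizer up to horizontal translations;
\item[(ii)] this minimizer is a translate of a bounded monotone set, which is the only bounded monotone critical set of volume $m$.
\end{itemize}
\end{thm}

We are not aware of an earlier uniqueness theorem for \eqref{problem} in the literature. The proof depends on the following description of the solutions.

\begin{thm}\label{shape}
Let $s\in(0,1/2)$ and $\sigma\in(-1,0]$. There exist $C$ and $N_1$, depending only on $s$ and $\sigma$, with the following property. Let $N\ge N_1$, and let $E$ be a monotone minimizer or a bounded monotone critical set. Then $R<\infty$ and, for $0\le z<z'$,
\begin{align}
r(z')^N&\le C\,r(z)^N\exp\Big(-\frac{N(z'-z)}{C\,r(z)}\Big)&&\text{if }r(z)>0,\label{decay}\\
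r(z')&\ge r(z)-C\Big(z'-z+\frac RN\Big)&&\text{if }r(z)\ge R/2.\label{slope}
\end{align}
\end{thm}

Thus the area of the horizontal sections decays exponentially on the scale $R/N$. For a half-ball the corresponding scale is $R/\sqrt N$. The compression is caused by the long-range effect of the wall, which is present also when $\sigma=0$.

Theorem \ref{main} follows from this through a convexity argument. On star-shaped sets with radial function $\rho$, the energy $\C$ is convex in $\rho^{N-2s}$, and its Hessian is a nonlocal Dirichlet form. The volume term is also convex, and so works against uniqueness, but its Hessian is only $O(1/N)$ times a variance. Theorem \ref{shape} gives a Poincar\'e inequality for the Dirichlet form with a constant independent of $N$, and so the first effect prevails.

The convexity is a geometric relative of the hidden convexity of Dirichlet integrals \cite{BO,DS,BF}. The comparison inequality it implies is closely related to the calibrations by foliations of \cite{C,P}.

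We do not settle the question completely. Dimensions below $N_0$, hydrophobic walls and non-monotone critical sets are not covered. The number $N_0$ could be extracted from the proof, but we have not computed it.

Section \ref{sec2} fixes a normalization suited to large $N$ and contains the convexity lemma and its consequences. In Section \ref{sec3} we deduce Theorem \ref{main} from Theorem \ref{shape}, which is proved independently in Section \ref{sec4}. The Appendix shows that minimizers exist and that all of them are monotone.

\section{Notation and preliminary results}\label{sec2}

Throughout, $\sigma\in(-1,0]$, $\alpha:=2s\in(0,1)$ and $n:=N-1$. The volume of the unit ball of $\R^k$ is $\omega_k$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $s$ and $\sigma$, and \emph{not on $N$}. The same applies to the threshold in the words ``$N$ large''.

Let $p_\tau(x)=(2\pi\tau)^{-N/2}e^{-|x|^2/2\tau}$. We multiply $\C$ by a positive constant, so that its kernel becomes
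\[
K(x):=\int_0^\infty p_\tau(x)\,\tau^{-1-s}\di\tau=c_{N,s}|x|^{-N-\alpha}.
\]
Set $L(A,A'):=\int_A\int_{A'}K(x-y)\di y\di x$ and $P(A):=L(A,A^c)$. The same formulas in $\R^k$ define $P^{(k)}$. The integral of $K(x-\cdot)$ over a half-space at distance $z$ from $x$ is
\[
V(z)=v\,z^{-\alpha},
\]
where $v>0$ depends only on $s$. We write $\int_AV$ for $\int_AV(x_N)\di x$.

Let $A\subset\R^N_+$ have finite measure. Since $|A\setminus(A+h)|=|A\setminus(A-h)|$, the pairs with $y_N>x_N$ and those with $y_N<x_N$ each contribute one half of $P(A)$. The first half gives $P(A)\le2L(A,\R^N_+\setminus A)$, so that $P$ is finite on the sets admissible in \eqref{problem}. The second half gives
\begin{equation}\label{split}
\C(A)=P(A)-(1-\sigma)\int_AV=\F(A)+(1+\sigma)\int_AV,
\end{equation}
where
\[
\F(A):=2\int_A\int_{\{y\notin A:\ 0<y_N<x_N\}}K(x-y)\di y\di x\ge0.
\]
In particular $P(A)\le\frac2{1+\sigma}\C(A)$. For disjoint sets we have
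\begin{equation}\label{add}
\C(A\cup A')=\C(A)+\C(A')-2L(A,A'),
\end{equation}
and the same identity holds for $P$. We shall also use the fractional isoperimetric inequality \cite{AL,FS}: balls minimize $P(A)/|A|^{1-\alpha/N}$.

\begin{lemma}\label{balls}
The following facts hold.
\begin{itemize}
\item[(a)] For a ball $B_r\subset\R^k$ one has $P^{(k)}(B_r)=\gamma_k(k/r)^\alpha|B_r|$, where $\gamma_k\to\gamma\in(0,\infty)$ as $k\to\infty$.
\item[(b)] If $A_z\subset\R^n$ are the horizontal sections of $A$, then $P(A)\ge\int P^{(n)}(A_z)\di z$.
\item[(c)] There exist $T,\delta>0$, depending only on $s$, such that for $N$ large the half-ellipsoid
\[
F_T:=\Big\{x\in\R^N_+:\ \frac{|x'|^2}{N^2}+\frac{x_N^2}{T^2N}<1\Big\}
\]
satisfies $\C(F_T)\le(\gamma-\delta)|F_T|$.
\end{itemize}
\end{lemma}

\begin{proof}
By Plancherel's theorem, $P^{(k)}(A)=c_s\int|\zeta|^\alpha|\widehat{\chi_A}|^2\di\zeta$ for the unitary Fourier transform, with $c_s$ independent of $k$. Since $|\zeta|\ge|\zeta'|$, this gives (b). For the unit ball, $\widehat{\chi_{B_1}}=|\zeta|^{-k/2}J_{k/2}(|\zeta|)$. The Weber--Schafheitlin integral \cite[\S13.41]{Wa} then gives (a):
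\[
\gamma_k=c_s\,k^{1-\alpha}\int_0^\infty J_{k/2}(t)^2t^{\alpha-1}\di t
=c_s'\,k^{1-\alpha}\,\frac{\Gamma(\frac{k+\alpha}2)}{\Gamma(\frac{k+2-\alpha}2)}\longrightarrow 2^{1-\alpha}c_s'.
\]

To prove (c), let $F=F_T$ and let $F^-$ be its reflection in the wall. By \eqref{split}, \eqref{add} and $\sigma\le0$,
\[
\C(F)\le\tfrac12P(F\cup F^-)+L(F,F^-)-\int_FV.
\]
The set $F\cup F^-$ is a linear image of the ball of radius $N$. Changing variables in the Fourier formula and using Jensen's inequality, with $\theta$ uniformly distributed on $S^{N-1}$, we get
\[
\frac{P(F\cup F^-)}{2|F|}=\gamma_N\,\mathbb E\Big(|\theta'|^2+\frac{N\theta_N^2}{T^2}\Big)^s\le\gamma_N(1+T^{-2})^s.
\]
The mean of $x_N^2$ on $F$ is at most $T^2$, so $\int_FV\ge vT^{-\alpha}|F|$, again by Jensen's inequality.

Next, let $B'\subset\R^n$ be the base of $F$. Put $q(\tau):=|B'|^{-1}\int_{B'}\int_{B'}p^{(n)}_\tau(x'-y')\le1$, where $p^{(n)}_\tau$ is the Gaussian in $\R^n$. The Newtonian potential of $B'$ equals $\frac{N^2}{2(n-2)}-\frac{|x'|^2}{2n}$ in $B'$, and its mean is half of $\int_0^\infty q$. Hence $\int_0^\infty q=\frac{4N^2}{n^2-4}\le C$. Since $F\subset B'\times(0,\infty)$ and $s<1/2$,
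\[
L(F,F^-)\le|B'|\int_0^\infty q(\tau)\sqrt{\tau/2\pi}\;\tau^{-1-s}\di\tau\le C|B'|\le\frac CT|F|.
\]
In the last step we used $\omega_n\le C\sqrt N\omega_N$. Altogether,
\[
\C(F)/|F|\le\gamma_N(1+T^{-2})^s+CT^{-1}-vT^{-\alpha}.
\]
As $\alpha<1$, it suffices to fix $T$ large.
\end{proof}

The next lemma holds in every dimension $N\ge2$ and is proved in the Appendix.

\begin{lemma}\label{structure}
Problem \eqref{problem} has a minimizer, and every minimizer is a horizontal translate of a monotone set.
\end{lemma}

\subsection*{Convexity along rays}
Let $S_+:=S^{N-1}\cap\R^N_+$. For a star-shaped set $E=\{t\theta:\theta\in S_+,\ 0<t<\rho_E(\theta)\}$ we put
\[
b_E:=\rho_E^{N-\alpha},\qquad \di\nu_E:=\frac1N\rho_E^N\di\theta,
\]
so that $\nu_E(S_+)=|E|$. For $\eta:S_+\to\R$ we define
\[
\D_E(\eta):=\int_{S_+}\int_{S_+}K\big(\rho_E(\theta)\theta-\rho_E(\theta')\theta'\big)\big(\eta(\theta)-\eta(\theta')\big)^2\di\nu_E(\theta)\di\nu_E(\theta').
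\]
Given star-shaped sets $E_0,E_1$ of finite energy and $\eps\in[0,1]$, we define $E_\eps$ and $\eta_\eps$ by
\begin{equation}\label{interp}
b_{E_\eps}=(1-\eps)b_{E_0}+\eps\,b_{E_1},\qquad\eta_\eps:=\frac{b_{E_1}-b_{E_0}}{b_{E_\eps}}.
\end{equation}

\begin{lemma}\label{convex}
The function $\eps\mapsto\C(E_\eps)$ is convex. More precisely, with $G(\eps,t):=\min\{t(1-\eps),\eps(1-t)\}$,
\[
(1-\eps)\C(E_0)+\eps\,\C(E_1)-\C(E_\eps)=\Big(\frac N{N-\alpha}\Big)^2\int_0^1G(\eps,t)\,\D_{E_t}(\eta_t)\di t.
\]
If $E_0$ and $E_1$ are monotone, so is $E_\eps$.
\end{lemma}

\begin{proof}
The term $\int_EV=\frac v{N-\alpha}\int\theta_N^{-\alpha}b_E\di\theta$ is linear in $b_E$. Moreover $L(E,\R^N_+\setminus E)$ is the integral over $(\theta,\theta')\in S_+\times S_+$ of
\[
\Psi(b,b'):=\int_0^{\rho}\int_{\rho'}^\infty K(t\theta-t'\theta')(tt')^{N-1}\di t'\di t,
\]
where $\rho=\rho_E(\theta)$, $\rho'=\rho_E(\theta')$, $b=\rho^{N-\alpha}$ and $b'=(\rho')^{N-\alpha}$. For $\theta\ne\theta'$ the function $\Psi$ is smooth and homogeneous of degree one in $(b,b')$, and
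\[
-bb'\,\Psi_{bb'}=(N-\alpha)^{-2}K(\rho\theta-\rho'\theta')(\rho\rho')^N.
\]
By Euler's identity, its Hessian in the direction $(b\eta,b'\eta')$ equals $-bb'\Psi_{bb'}(\eta-\eta')^2\ge0$. The formula follows from Taylor's formula for each pair $(\theta,\theta')$ and Tonelli's theorem.

Let $\beta\in(0,\pi/2)$ be the angle between $\theta$ and the wall. An axially symmetric star-shaped set of finite volume and energy is monotone exactly when $\rho\cos\beta$ is nonincreasing and $\rho\sin\beta$ is nondecreasing in $\beta$. Both conditions are preserved by \eqref{interp}.
\end{proof}

\begin{defn}
Let $\lambda(E):=\C(E)/|E|$. A monotone set $E$ is \emph{calibrated} if
\begin{equation}\label{cal}
\C(F)\ge\frac{\lambda(E)}N\int_{S_+}\rho_F^{N-\alpha}\rho_E^\alpha\di\theta
\end{equation}
for every monotone set $F$ contained in some dilate of $E$.
\end{defn}

This notion is invariant under dilations, and equality holds in \eqref{cal} for $F=E$.

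\begin{lemma}\label{arecal}
Monotone minimizers and bounded monotone critical sets are calibrated.
\end{lemma}

\begin{proof}
If $E$ is a minimizer, scaling gives $\C(F)\ge\lambda(E)|F|^{1-\alpha/N}|E|^{\alpha/N}$, and \eqref{cal} follows from H\"older's inequality.

Let $E$ be bounded, monotone and critical, and let $F$ be bounded and monotone. In this proof constants may depend on $N$, $E$ and $F$. As functions of $\beta$, both $\rho_E$ and $\rho_F$ have bounded variation and are bounded away from $0$ and $\infty$. Hence we can find smooth functions $g_k(\beta)$ converging a.e.\ to $b_F/b_E$, with $C^{-1}\le g_k\le C$ and uniformly bounded variation, which are constant near $\pi/2$ and equal to $1$ near $0$.

Consider the maps $x\mapsto(1+\eps(g_k-1))^{1/(N-\alpha)}x$, cut off near the origin and near infinity. For small $\eps$ they form a smooth deformation compactly supported in $\R^N_+$, which changes $b_E$ into $b_E(1+\eps(g_k-1))$. Let $F_k$ be the set with $b_{F_k}=g_kb_E$. Criticality and Lemma \ref{convex} give
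\begin{equation}\label{subgrad}
\C(F_k)\ge\C(E)+\frac\mu{N-\alpha}\int_{S_+}(b_{F_k}-b_E)\rho_E^\alpha\di\theta.
\end{equation}
The sets $F_k$ converge to $F$ in $L^1$ and have uniformly bounded classical perimeter. The interpolation inequality $[f]_{W^{\alpha,1}}\le C\|f\|_{L^1}^{1-\alpha}\|f\|_{BV}^\alpha$ shows that $P(F_k)\to P(F)$, while $\int_{F_k}V\to\int_FV$ by dominated convergence. Thus \eqref{subgrad} holds with $F$ in place of $F_k$. Taking $F=\kappa E$ with $\kappa$ on both sides of $1$, we find $\mu=(1-\alpha/N)\lambda(E)$. With this value of $\mu$ the inequality is \eqref{cal}.
\end{proof}

\begin{lemma}\label{comp}
Let $E$ be calibrated, $\lambda=\lambda(E)$, $F$ monotone and $\kappa\ge1$.
\begin{itemize}
\item[(a)] If $F\subset E$, then $\C(E)-\C(F)\le\lambda|E\setminus F|$.
\item[(b)] If $E\subset F\subset\kappa E$, then $\C(F)-\C(E)\ge(1-\frac\alpha N)\kappa^{-\alpha}\lambda|F\setminus E|$.
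\item[(c)] If $F\subset\kappa E$, then $\C(F)\ge\kappa^{-\alpha}\lambda|F|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (c), insert in \eqref{cal} the bounds $\rho_E\ge\rho_F$ and $\rho_E\ge\rho_F/\kappa$ respectively. For (b), use
\[
(\rho_F^{N-\alpha}-\rho_E^{N-\alpha})\rho_E^\alpha=(N-\alpha)\int_{\rho_E}^{\rho_F}\Big(\frac{\rho_E}t\Big)^\alpha t^{N-1}\di t.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

In this section we assume Theorem \ref{shape}, take $N$ large, and dilate all sets so that $R=N$.

We label the rays by $\xi:=N\tan\beta\in(0,\infty)$. The ray $\xi$ meets the boundary of a monotone set at distance $\rr(\xi)=\rho\cos\beta$ from the axis and at height $\zz(\xi)=\xi\,\rr(\xi)/N$. The function $\rr$ is nonincreasing with $\rr(0):=\rr(0^+)=N$, and $\zz$ is nondecreasing. On axially symmetric functions the measure $\nu$ acts as
\begin{equation}\label{cone}
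\di\nu=n\omega_nN^{-2}\,\rr(\xi)^N\di\xi.
\end{equation}
For integers $j\ge0$ we set
\[
\xi_j:=N\big((1+1/N)^j-1\big),\qquad r_j:=\rr(\xi_j),\qquad z_j:=\zz(\xi_j),
\]
and note that $\xi_{j+1}-\xi_j=(1+1/N)^j=1+\xi_j/N$.

\begin{lemma}\label{grid}
Let $E$ be as in Theorem \ref{shape}, with $R=N$. Then, for all $j,k\ge0$,
\begin{equation}\label{G}
r_{j+1}\ge\Big(1-\frac CN\Big)r_j,\qquad
\xi_{j+1}r_{j+1}\le(\xi_j+C)r_j,\qquad
r_{j+k}^N\le Ce^{-k/C}r_j^N.
\end{equation}
Moreover $B_{cN}\cap\R^N_+\subset E\subset B_{CN}$ and $\lambda(E)\le C$.
\end{lemma}

\begin{proof}
For $j\ge1$ we have $r(z_j)\le r_j\le r(z_j^-)$. Taking one-sided limits, we see that \eqref{decay} and \eqref{slope} hold for the points $(r_j,z_j)$ and $(r_{j+k},z_{j+k})$ in place of $(r(z),z)$ and $(r(z'),z')$. In particular
\begin{equation}\label{incone}
r(z)\ge N-C(1+z).
\end{equation}

Fix $c_0>0$ small. If $\xi_j\le c_0N$, then $z_j\le c_0N$, and so $r_j\ge N/2$ by \eqref{incone}. Also $z_{j+1}-z_j\le(\xi_{j+1}-\xi_j)r_j/N\le2$, and \eqref{slope} gives $r_{j+1}\ge r_j-C$. If instead $\xi_j>c_0N$, the monotonicity of $\zz$ gives $r_{j+1}/r_j\ge\xi_j/\xi_{j+1}\ge1-C/N$. This proves the first inequality in \eqref{G}.

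Let $X:=N\log(r_j/r_{j+k})\ge0$. By \eqref{decay} we have $z_{j+k}-z_j\le C(1+X)r_j/N$, that is,
\[
\xi_{j+k}\,r_{j+k}\le\big(\xi_j+C(1+X)\big)r_j.
\]
For $k=1$ we know that $X\le C$, and we obtain the second inequality. For general $k$ we get
\[
\Big(1+\frac1N\Big)^k=\frac{N+\xi_{j+k}}{N+\xi_j}\le e^{X/N}\Big(1+\frac{C(1+X)}N\Big).
\]
Hence $k\le C(1+X)$, which is the third inequality.

By \eqref{G}, the height of $E$ is at most $C\sum_jr_j/N\le C\sum_je^{-j/CN}\le CN$. By \eqref{incone}, $E$ contains the half-ball $B^+:=B_{cN}\cap\R^N_+$. Finally $\C(B^+)\le\frac12P(B_{cN})$, so Lemmas \ref{comp}(c) and \ref{balls}(a) give $\lambda(E)\le C$.
\end{proof}

The central estimate is a Poincar\'e inequality whose constant does not depend on the dimension.

\begin{prop}\label{poincare}
Let $F$ be a monotone set with $R=N$ which satisfies \eqref{G}, and let $N$ be large. Then, for every bounded axially symmetric function $\eta$ on $S_+$ with $\nu_F$-mean $\bar\eta$,
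\[
\D_F(\eta)\ge c\int_{S_+}(\eta-\bar\eta)^2\di\nu_F.
\]
\end{prop}

\begin{proof}
Write $\nu=\nu_F$, and let $I_j:=[\xi_j,\xi_{j+1})$, $J_j:=I_j\cup I_{j+1}$ and $\nu_j:=\nu(I_j)$. By \eqref{cone} and the first inequality in \eqref{G}, the number $\nu_j$ is comparable to $n\omega_nN^{-2}r_j^N(1+1/N)^j$. For $N$ large it follows that
\begin{equation}\label{masses}
\nu_{j+1}\ge c\,\nu_j,\qquad\nu_{j+k}\le Ce^{-k/C}\nu_j.
\end{equation}

We first bound the kernel from below. Take $\xi,\xi'\in J_j$, and let $(r,z)$ and $(r',z')$ be the corresponding points of the meridian curve. Put $d:=r_j/N\le1$. By \eqref{G},
\[
r,r'\in[r_j-Cd,\,r_j],\qquad\Delta^2:=(r-r')^2+(z-z')^2\le Cd^2.
\]
For $e,e'\in S^{n-1}$, the points $x=(re,z)$ and $y=(r'e',z')$ satisfy $|x-y|^2=\Delta^2+rr'|e-e'|^2$. In the variable $w=|e-e'|\in(0,2)$, the measure of $S^{n-1}$ becomes $|S^{n-2}|w^{n-2}(1-w^2/4)^{(n-3)/2}\di w$. Therefore, with $Y$ a standard Gaussian vector in $\R^{n-1}$,
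\[
\int_{S^{n-1}}p_\tau(x-y)\di e'=\frac{e^{-\Delta^2/2\tau}}{2\pi\tau}\,(rr')^{-\frac{n-1}2}\;\mathbb E\Big(1-\frac{\tau|Y|^2}{4rr'}\Big)_+^{\frac{n-3}2}.
\]
For $\tau\in[d^2,2d^2]$ we have $\tau(n-1)/(4rr')\le1/N$. By Jensen's inequality the expectation is then at least $(1-1/N)^{(n-3)/2}\ge c$. We integrate over these values of $\tau$, and find that the average $\overline K(\xi,\xi')$ of $K(x-y)$ over $e'$ satisfies
\[
\overline K(\xi,\xi')\ge\frac{c\,d^{-2-\alpha}}{n\omega_nr_j^{n-1}}\ge\frac{c\,d^{-\alpha}}{\nu_j}\ge\frac c{\nu_j}.
\]

Let $\eta_j$ be the mean of $\eta$ on $I_j$. Each pair $(\xi,\xi')$ belongs to at most two of the squares $J_j\times J_j$. Using also that $\nu_{j+1}$ is comparable to $\nu_j$, we get
\begin{align*}
\D_F(\eta)&\ge c\sum_j\frac1{\nu_j}\int_{J_j}\int_{J_j}\big(\eta(\xi)-\eta(\xi')\big)^2\di\nu\di\nu\\
&\ge c\sum_j\Big(\int_{I_j}(\eta-\eta_j)^2\di\nu+\nu_j(\eta_{j+1}-\eta_j)^2\Big).
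\end{align*}
Now write $\eta_j-\eta_0=\sum_{k=1}^j(\eta_{j-k+1}-\eta_{j-k})$. Minkowski's inequality and \eqref{masses} give the discrete Hardy inequality
\[
\Big(\sum_j\nu_j(\eta_j-\eta_0)^2\Big)^{1/2}\le\sum_{k\ge1}\big(Ce^{-k/C}\big)^{1/2}\Big(\sum_j\nu_j(\eta_{j+1}-\eta_j)^2\Big)^{1/2}.
\]
Hence $\int(\eta-\bar\eta)^2\di\nu\le\int(\eta-\eta_0)^2\di\nu\le C\,\D_F(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{structure} there is a minimizer, and every minimizer is monotone after a translation. It is then bounded by Lemma \ref{grid}. It is critical because, by scaling, it minimizes $\C(\cdot)/|\cdot|^{1-\alpha/N}$. So it suffices to show that two sets $E_0,E_1$ as in Theorem \ref{shape}, both with $R=N$, coincide.

Suppose they do not, and let $E_\eps$ be given by \eqref{interp}. The ratio $b_{E_1}/b_{E_0}$ tends to $1$ at the wall, so it is not constant. Hence no $\eta_\eps$ is constant.

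The quantity $\rr(\xi)^{N-\alpha}$ is affine in $\eps$. Each inequality in \eqref{G} has the form $r_i\le Ar_j$, with $A$ independent of the set. Therefore \emph{every $E_\eps$ satisfies \eqref{G} with the same constant}, and Proposition \ref{poincare} applies to it. Likewise $B_{cN}\cap\R^N_+\subset E_\eps\subset B_{CN}$.

Set $\V(\eps):=|E_\eps|^{1-\alpha/N}$ and $Q_i:=\C(E_i)/\V(i)$ for $i=0,1$. Differentiating $|E_\eps|=\frac1N\int b_{E_\eps}^{N/(N-\alpha)}$ twice, we find
\[
\V''(\eps)=\frac\alpha{N-\alpha}\,|E_\eps|^{-\alpha/N}\int(\eta_\eps-\bar\eta_\eps)^2\di\nu_{E_\eps}.
\]
By Lemma \ref{grid} we have $Q_1|E_\eps|^{-\alpha/N}=\lambda(E_1)(|E_1|/|E_\eps|)^{\alpha/N}\le C$. Thus, for $N$ large,
\begin{equation}\label{gap}
W(\eps):=\Big(\frac N{N-\alpha}\Big)^2\D_{E_\eps}(\eta_\eps)-Q_1\V''(\eps)\ge\Big(c-\frac CN\Big)\int(\eta_\eps-\bar\eta_\eps)^2\di\nu_{E_\eps}>0.
\end{equation}
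Let $g(\eps):=\C(E_\eps)-Q_1\V(\eps)$, so that $g(1)=0$. For $\eps\ge1/2$, Lemma \ref{convex} gives
\[
g(\eps)=(1-\eps)g(0)-\int_0^1G(\eps,t)W(t)\di t\le(1-\eps)\Big(g(0)-\int_0^{1/2}t\,W(t)\di t\Big).
\]
On the other hand, $E_1$ is calibrated, and so
\[
\C(E_\eps)\ge\frac{\lambda(E_1)}N\int b_{E_\eps}\rho_{E_1}^\alpha\di\theta=Q_1\big(\V(1)+(\eps-1)\V'(1)\big).
\]
This shows that $\liminf_{\eps\to1}g(\eps)/(1-\eps)\ge0$. Consequently $g(0)>0$, that is, $Q_0>Q_1$. Exchanging the roles of the two sets gives $Q_1>Q_0$, a contradiction.
\end{proof}

\begin{remark}
The computation in \eqref{gap}, made at the minimizer, shows that the second variation of $\C(\cdot)/|\cdot|^{1-\alpha/N}$ is coercive on axially symmetric perturbations, modulo dilations. So for $N\ge N_0$ the minimizer is also non-degenerate in this class.
\end{remark}

\section{Proof of Theorem \ref{shape}}\label{sec4}

By Lemma \ref{arecal} it is enough to consider a calibrated set $E$, not assumed to be bounded. The statement is invariant under dilations, so we normalize
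\[
\lambda(E)=1.
\]
We take $N$ large and write $a(z):=\omega_nr(z)^n$ and $M(z):=\int_z^\infty a$. We define $z_*$, which depends only on $s$ and $\sigma$, and $r_*$ by
\[
(1+\sigma)V(z_*)=1-\frac\alpha8,\qquad r_*:=r(z_*).
\]
The first lemma says that $E$ is not a thin film.

\begin{lemma}\label{virial}
We have $M(z_*)\ge\frac\alpha8|E|$ and $r_*\ge cN$.
\end{lemma}

\begin{proof}
For $\kappa>1$ let $F:=\{(x',\kappa x_N):x\in E\}$, so that $E\subset F\subset\kappa E$. Changing variables, and using that $K$ is radially decreasing, we get
\[
\F(F)\le\kappa^2\F(E),\qquad\int_FV=\kappa^{1-\alpha}\int_EV.
\]
Put $U:=(1+\sigma)\int_EV$, so that $\F(E)=|E|-U$. Applying Lemma \ref{comp}(b) and letting $\kappa\to1$, we obtain
\[
\Big(1-\frac\alpha N\Big)|E|\le2(|E|-U)+(1-\alpha)U.
\]
Hence $U\le\frac{1+\alpha/N}{1+\alpha}|E|\le(1-\frac\alpha4)|E|$. Since also $U\ge(1-\frac\alpha8)(|E|-M(z_*))$, the first claim follows. The second one follows from the first and from Lemma \ref{balls}(a),(b), which give
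\[
\gamma_n(n/r_*)^\alpha M(z_*)\le P(E)\le\frac2{1+\sigma}|E|.\qedhere
\]
\end{proof}

Next we exclude long flat pieces of the boundary above the level $z_*$, by sliding a large ball from below.

\begin{lemma}\label{cap}
If $t\ge z_*$ and $r(t)\ge r_*/2$, then $r(t+k)\ge r(t)-C(1+k)$ for all $k>0$.
\end{lemma}

\begin{proof}
Write $r=r(t)\ge cN$. By Lemma \ref{balls}(a) we can fix a constant $\Lambda\ge2$ such that the balls $B\subset\R^N$ of radius $\Lambda r$ satisfy $P(B)\le\frac\alpha{32}|B|$.

Let $O:=\{|y'|\ge r\}$, let $1\le D\le r/2$ and let $|x'|\le r-D$. If $Y$ is a standard Gaussian vector in $\R^n$, Markov's inequality gives
\[
\int_Op_\tau(x-y)\di y\le\frac{\mathbb E\big(2\sqrt\tau\,|x'\cdot Y|+\tau|Y|^2\big)}{r^2-|x'|^2}\le\frac{2r\sqrt\tau+n\tau}{rD}\le\frac{C(\sqrt\tau+\tau)}D.
\]
The left-hand side is also at most $1$, so $\int_OK(x-y)\di y\le CD^{-s}$. We fix the constant $D$ so that this is at most $\alpha/64$. The condition $D\le r/2$ then holds for $N$ large.

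Let $B^h$ be the ball of radius $\Lambda r$ centered on the axis whose top is at height $t+h$, and let $Z_h:=B^h\cap\{x_N>t\}$. Let $h_1<\Lambda r$ be the value for which the base of $Z_h$ has radius $r-D$. We claim that $Z_{h_1}\subset E$. This proves the lemma, because $h_1\ge\frac{(r-D)^2}{2\Lambda r}\ge\frac{r-D}{4\Lambda}$ and $Z_{h_1}$ contains the cone with the same base and height.

Suppose the claim fails, and let $h_0\in[0,h_1)$ be the largest $h$ with $Z_h\subset E$. For $h$ slightly larger than $h_0$, the set $S:=Z_h\setminus E$ has positive measure and $F:=E\cup S$ is monotone. Since $E$ contains $Z_{h_0}$ and the cylinder $\{|x'|<r,\ 0<x_N\le t\}$, we have $Z_h-(h-h_0)e_N\subset E$. By monotonicity, $F\subset\kappa E$ with $\kappa=t/(t-h+h_0)$, which tends to $1$ as $h\to h_0$.

Write $B=B^h$. The isoperimetric inequality gives $P(B\setminus S)\ge(1-|S|/|B|)P(B)$, and therefore
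\[
P(S)-2L(S,B\setminus S)=P(B)-P(B\setminus S)\le\frac\alpha{32}|S|.
\]
Moreover $B\setminus S\subset E\cup\R^N_-\cup O$ up to a null set, and $S\subset\{x_N>z_*,\ |x'|\le r-D\}$. Thus, by \eqref{split} and \eqref{add},
\begin{align*}
\C(F)-\C(E)&=P(S)-2L(S,E)-(1-\sigma)\int_SV\\
&\le\frac\alpha{32}|S|+2L(S,O)+(1+\sigma)\int_SV\le\Big(1-\frac\alpha{16}\Big)|S|.
\end{align*}
For $N>16$ and $h$ close to $h_0$, this contradicts Lemma \ref{comp}(b).
\end{proof}

We now use the energy gain near the wall found in Lemma \ref{balls}(c). It is this step that produces the thin layer.

\begin{lemma}\label{layer}
We have $r_*\le CN$ and $|E|\le Ca(z_*)$. Moreover \eqref{decay} holds for $z\ge z_*$.
\end{lemma}

\begin{proof}
The half-ellipsoid $F:=(r_*/N)F_T$ has radius $r_*$ and height $h=Tr_*/\sqrt N$. By Lemmas \ref{virial} and \ref{cap},
\[
r(h)\ge r(z_*+h)\ge r_*-C(1+h)\ge(1-C/\sqrt N)\,r_*.
\]
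Hence $F\subset\kappa E$ with $\kappa=1+C/\sqrt N$. Lemmas \ref{comp}(c) and \ref{balls}(c) give $\kappa^{-\alpha}\le(\gamma-\delta)(N/r_*)^\alpha$. For $N$ large we deduce
\begin{equation}\label{binding}
1\le\Big(\gamma_n-\frac\delta2\Big)\Big(\frac n{r_*}\Big)^\alpha,
\end{equation}
and in particular $r_*\le CN$.

Let $t\ge z_*$ with $r(t)>0$, and set $A:=E\cap\{x_N\ge t\}$ and $\ell:=M(t)/a(t)$. The sets $E\setminus A$ and $\R^N_-$ are disjoint and lie in $\{x_N<t\}$, and $1-\sigma\le2$. So Lemma \ref{comp}(a) and \eqref{add} yield
\begin{align*}
P(A)&\le|A|+2L(A,E\setminus A)+(1-\sigma)L(A,\R^N_-)\\
&\le|A|+2\int_AV(x_N-t)\di x\le\Big(1+\frac{2v}{1-\alpha}\,\ell^{-\alpha}\Big)|A|.
\end{align*}
The last inequality holds because the sections of $A$ have area at most $a(t)$. On the other hand $P(A)\ge\gamma_n(n/r(t))^\alpha|A|$ by Lemma \ref{balls}(a),(b). Since $r(t)\le r_*$, we obtain from \eqref{binding} that $\frac\delta2(n/r(t))^\alpha\le C\ell^{-\alpha}$. In other words,
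\begin{equation}\label{ode}
M(t)\le C\,\frac{r(t)}N\,a(t)\qquad\text{for all }t\ge z_*.
\end{equation}
Taking $t=z_*$ and using Lemma \ref{virial}, we get $|E|\le Ca(z_*)$.

Finally, fix $z\ge z_*$ with $d:=r(z)/N>0$. By \eqref{ode} we have $M\le-Cd\,M'$ a.e.\ on $(z,\infty)$. Hence, for $z'\ge z+d$,
\[
d\,a(z')\le M(z'-d)\le Cd\,a(z)\,e^{-(z'-z)/Cd}.
\]
As $r(z')\le r(z)$, this implies \eqref{decay}. For $z'<z+d$ the estimate is trivial.
\end{proof}

It remains to show that no thin film spreads along the wall.

\begin{lemma}\label{rim}
We have $R\le r_*+C$.
\end{lemma}

\begin{proof}
Define $\eps_0$ by $(1+\sigma)V(\eps_0)=2$. By Lemma \ref{layer}, $a(\eps_0)\le|E|/\eps_0\le Ca(z_*)$, and so $r(\eps_0)\le C^{1/n}r_*\le r_*+C$.

Let $u(\varrho):=|\{z>0:r(z)>\varrho\}|$ be the height of $E$ at distance $\varrho>0$ from the axis. We claim that there is a constant $D_1$ such that
\begin{equation}\label{halving}
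u(\varrho)\le\eps\le\eps_0\quad\Longrightarrow\quad u(\varrho+D_1\eps)\le\eps/2.
\end{equation}
Iterating \eqref{halving} from $\varrho=r(\eps_0)$ gives $R\le r(\eps_0)+2D_1\eps_0$, which proves the lemma.

Let $A:=E\cap\{|x'|\ge\varrho\}$, so that $A\subset\{x_N\le\eps\}$ and $|A|\le\frac{1+\sigma}2\int_AV$. By \eqref{split}, \eqref{add} and Lemma \ref{comp}(a),
\[
(1+\sigma)\int_AV\le\C(A)\le|A|+2L(A,E\setminus A).
\]
For each $x\in A$, the set $E\setminus A$ lies in a half-space at distance $|x'|-\varrho$ from $x$. Therefore
\[
\frac{1+\sigma}2\int_Ax_N^{-\alpha}\di x\le2\int_A(|x'|-\varrho)^{-\alpha}\di x.
\]
Choose $D_0$ with $2D_0^{-\alpha}=\frac{1+\sigma}4$. Where $|x'|\ge\varrho+D_0\eps$, we have $2(|x'|-\varrho)^{-\alpha}\le\frac{1+\sigma}4x_N^{-\alpha}$ on $A$, so this part of the right-hand side can be absorbed on the left. With $\Sigma:=n\omega_n(\varrho+D_0\eps)^{n-1}$, we are left with
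\[
\int_Ax_N^{-\alpha}\di x\le C\,\Sigma\,\eps^{2-\alpha}.
\]
For $D_1>D_0$, the integral on the left is at least $\Sigma\,(D_1-D_0)\,\eps\,u(\varrho+D_1\eps)^{1-\alpha}$. Hence \eqref{halving} holds for $D_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
By Lemmas \ref{virial}, \ref{layer} and \ref{rim},
\[
cN\le r_*\le R\le r_*+C\le CN,
\]
so $R/N$ is comparable to $1$. For $z\ge z_*$, the estimates \eqref{decay} and \eqref{slope} are contained in Lemmas \ref{layer} and \ref{cap}. For $z<z_*$ we have $r_*\le r(z)\le r_*+C$, and $z_*$ is a constant. After enlarging $C$, both estimates are then trivial if $z'\le z_*$, and follow from the case $z=z_*$ if $z'>z_*$.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{structure}; constants may depend on $N$. For $\sigma=0$, the existence of a monotone minimizer is stated in the arXiv version of \cite{MNP}. We give an independent argument, since we need all minimizers, and since rearrangements in a domain may increase fractional seminorms \cite{LW}. The following inequality is a form of the one of Garsia and Rodemich \cite{GR}.

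\begin{lemma}\label{oned}
Let $k\ge0$ be nonincreasing on $(0,\infty)$, and let $A\subset A'\subset(0,\infty)$ have finite measure. Then
\[
\int_A\int_{(0,\infty)\setminus A'}k(|z-z'|)\di z'\di z\ge\int_0^{|A|}\int_{|A'|}^\infty k(z'-z)\di z'\di z.
\]
\end{lemma}

\begin{proof}
For $z\in A$ put $t(z):=|A\cap(z,\infty)|$. Since $|A'\cap(z,\infty)|\le|A'\setminus A|+t(z)$, the points $z'>z$ alone contribute at least $\int_{|A'\setminus A|+t(z)}^\infty k$ to the inner integral on the left. The map $t$ sends the Lebesgue measure on $A$ to the Lebesgue measure on $(0,|A|)$, and the claim follows by integration.
\end{proof}

\begin{proof}[Proof of Lemma \ref{structure}]
We show that each admissible set $E$ can be replaced by a monotone set of the same volume and no greater energy, and that the energy strictly decreases unless $E$ is a horizontal translate of a monotone set. Write $K_t(x'):=K(x',t)$, which is integrable and strictly radially decreasing for $t\neq0$.

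First replace each section $E_z$ by the centered ball $B_{r(z)}\subset\R^n$ of the same measure. This preserves $\int_EV$. Moreover
\[
P(E)=\int_\R\int_\R\Big(|E_z|\,\|K_{z-z'}\|_{L^1}-\int_{E_z}\int_{E_{z'}}K_{z-z'}(x'-y')\Big)\di z\di z'.
\]
By the strict Riesz inequality \cite[Theorem 3.9]{LL}, the inner double integral strictly increases, for sections of positive measure, unless $E_z$ and $E_{z'}$ are concentric balls. So $\C$ strictly decreases unless almost all nontrivial sections are balls with a common center.

Assume now that $E_z=B_{r(z)}$, and let $\hat r$ be the nonincreasing rearrangement of $r$ on $(0,\infty)$. Set
\[
\pi_t(\varrho):=\int_{B_\varrho}\int_{B_\varrho^c}K_t(x'-y')=\int_{\R^n}K_t(h)\,|B_\varrho\setminus(B_\varrho+h)|\di h,
\]
which is strictly increasing in $\varrho$. If $A$ is the annulus between $B_\varrho$ and $B_{\varrho'}$, then
\[
\int_{B_\varrho}\int_{B_{\varrho'}^c}K_t+\int_{B_{\varrho'}}\int_{B_\varrho^c}K_t=\pi_t(\varrho)+\pi_t(\varrho')+\int_A\int_AK_t.
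\]
We apply this with $\varrho=r(z)$, $\varrho'=r(z')$ and $t=z-z'$, and integrate over $z,z'>0$. The result is $L(E,\R^N_+\setminus E)=T_1-T_2+T_3$, where
\begin{gather*}
T_1=\int_0^\infty P^{(n)}(B_{r(z)})\di z,\qquad T_2=\int_0^\infty\int_0^t\pi_t(r(z))\di z\di t,\\
T_3=2\iint_{\{|x'|<|y'|\}}\int_{\{r>|y'|\}}\int_{\{r\le|x'|\}}K(x'-y',z-z')\di z'\di z\di x'\di y'.
\end{gather*}
Note that $2T_2\le T_1\le P(E)<\infty$. When $r$ is replaced by $\hat r$, the term $T_1$ is unchanged, and $T_3$ does not increase by Lemma \ref{oned}. The term $\sigma\int_EV$ does not increase, because $\sigma\le0$ and $V$ is decreasing. Finally, by the layer cake formula, $T_2$ strictly increases unless
\[
|\{r>\varrho\}\cap(0,t)|=\min\{t,|\{r>\varrho\}|\}\qquad\text{for a.e. }(\varrho,t),
\]
that is, unless $r=\hat r$ a.e. This proves the assertion about minimizers.

For existence, take a minimizing sequence of monotone sets. Their energies and perimeters $P$ are bounded, and $\omega_nr(z)^n\le m/z$. By \eqref{split}, the volume below the level $\eps$ is at most $C\eps^\alpha$. By Lemma \ref{balls}(a),(b), the volume above the level $t$ is at most $Cr(t)^\alpha\le Ct^{-\alpha/n}$. By Helly's theorem, a subsequence therefore converges a.e.\ and in $L^1$ to a set of volume $m$. Both terms on the right of \eqref{split} are lower semicontinuous by Fatou's lemma, so the limit is a minimizer.
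\end{proof}

\end{document}
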